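\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\nn}{\nonumber}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Fb}{{\mathbb F}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cq}{\check q}
\newcommand{\cz}{\check z}
\newcommand{\cw}{\check w}
\newcommand{\cx}{\check x}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\br}{{\mathbf r}}
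\newcommand{\bs}{{\mathbf s}}
\newcommand{\bq}{{\mathbf q}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\Sym}{\mathop{\mathrm{Sym}}}

\begin{document}

\title[Coproduct for affinized shifted quantum affine $\gl_2$]{Coproduct for the affinization of shifted quantum affine $\gl_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin, Jimbo, and Mukhin defined an affinization $\A_N$ of shifted quantum affine $\gl_2$, included it in a family $\A_{M,N}$, and conjectured a Drinfeld type coproduct $\A_{M,N_1+N_2}\to\A_{M,N_1}\hat\otimes\A_{M,N_2}$. We prove that this coproduct exists for all $M,N_1,N_2\in\Z$. We show that its infinite series sum to rational functions, so that the tensor product of two admissible modules with disjoint spectra is an admissible module. The condition on the spectra cannot be dropped. As an application, we obtain free field representations for every shift, dominant or antidominant.
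\end{abstract}

\keywords{shifted quantum toroidal algebra, Drinfeld coproduct, fused currents}

\maketitle

\section{Introduction}
In \cite{FJM1}, Feigin, Jimbo, and Mukhin rewrote the quantum toroidal $\gl_2$ algebra in terms of two commuting quantum toroidal $\gl_1$ algebras $\E_1$, $\check\E_1$ and currents $X^\pm_i(z)$. By shifting the commutator of $X^+_i(z)$ and $X^-_j(w)$ in the manner of \cite{FT}, they obtained algebras $\A_N$, $N\in\Z$. They expected the tensor product of an $\A_{N_1}$ module and an $\A_{N_2}$ module to be an $\A_{N_1+N_2}$ module. They proved this when one factor is a Fock module of color $1$, on which all $X_i^\pm(z)$ vanish \cite[Theorem 5.6]{FJM1}. This produces representations for $N>0$.

The sequel \cite{FJM2} introduces algebras $\A_{M,N}$, $M,N\in\Z$, with $\A_{1,N}=\A_N$. It conjectures that the Drinfeld coproduct of $\E_1\otimes\check\E_1$ extends, by a specific formula, to a homomorphism
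\begin{align*}
\Delta:\ \A_{M,N_1+N_2}\to\A_{M,N_1}\hat\otimes\A_{M,N_2}.
\end{align*}
The conjecture is verified there when one factor acts on a Fock module of color $1$. For odd $M$, the predicted tensor square of a free field module $\Fb_{2;2}$ is constructed by means of screened intertwiners, and higher powers are sketched. A note added in proof announces a coproduct of a different, finite type for $M\in\{0,\pm1\}$. We are not aware of other results on the conjecture.

\medskip

In this paper we prove that $\Delta$ is a coassociative homomorphism for all $M,N_1,N_2$, see Theorem \ref{coproduct thm}. As in \cite{FJM1,FJM2}, the algebras are understood through their action on admissible modules. We work with $\Delta$ written as an explicit series of fused currents. Remark \ref{R rem} relates this series to the $R$ matrix form of the conjecture. We do not discuss the antipode.

Since $\Delta$ is an infinite series, Theorem \ref{coproduct thm} gives only a module over a field of formal Laurent series. Our second result removes the completion. We attach to an admissible module $W$ a countable set $\sigma(W)\subset\C^\times$, its spectrum. We prove that the series are rational, and that $W_1\otimes W_2$ is an admissible module over $\C$ as soon as $\sigma(W_1)\cap\sigma(W_2)=\emptyset$, see Theorem \ref{tensor thm}. Fock modules of color $1$ have empty spectrum, so \cite[Theorem 5.6]{FJM1} is a special case. For every $M$, the statement is false if the condition on the spectra is omitted, see Proposition \ref{sharp prop}.

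It follows that all free field modules predicted in the introduction of \cite{FJM2} exist, under an explicit genericity condition on their parameters, see Corollary \ref{free cor}. In particular, we obtain representations for all antidominant shifts.

\medskip

The difficulty in the conjecture is that products of terms of $\Delta X_i^\pm(z)$ have many unwanted poles, which must cancel in the sum. We never compute the residues. Instead we show that the adjoint actions of $\E_1$ and $\check\E_1$ transport bounds on the order of a pole along a two-dimensional lattice, so that it is enough to know a bound at a few convenient points. This develops the comparison of two recursions in \cite[Section 7.2]{FJM1}. The idea of inserting a parameter in a Drinfeld coproduct and proving rationality in it is due to Hernandez \cite{H} in the case of quantum affinizations, see also \cite{GTL}.

\medskip

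Section \ref{gl1 sec} collects the facts on fused currents of $\E_1$ that we need. Section \ref{A sec} recalls the algebras $\A_{M,N}$. In Section \ref{main sec} we state the main results and apply them to free field modules. The Appendices, Sections \ref{app1 sec} and \ref{app2 sec}, contain the proofs.

\section{Quantum toroidal $\gl_1$}\label{gl1 sec}
Let $q_1q_2q_3=1$, with $q_1,q_2\in\C^\times$ multiplicatively independent. Complex powers of $q_i$ are defined by fixed logarithms with sum zero. Put
\begin{gather*}
q=q_1,\qquad s_i=q_i^{1/2},\qquad \beta=-\log q_3/\log q_1,\qquad \kappa_r=(1-q_1^r)(1-q_2^r)(1-q_3^r),\\
b=(s_1^{-1}-s_1)^{-1},\qquad c_1=-b\kappa_1,\qquad g(z,w)=\prod_{i=1}^3(z-q_iw),\\
\omega(x)=\frac{(1-q_2x)(1-q_3x)}{(1-x)(1-x/q)},\qquad
\phi(x)=q_2^{-\beta/2}\exp\Bigl(\sum_{r>0}\frac{(1-q_2^r)(1-q_3^r)}{1-q^{-r}}\frac{x^r}{r}\Bigr).
\end{gather*}
Superscripts $+$ and $-$ on a rational function denote its expansions at $0$ and at $\infty$, and $\delta(x)=\sum_{k\in\Z}x^k$. We have
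\begin{align}\label{om}
\omega(qx)=\omega(x^{-1}),\quad \phi(x)=\omega^+(x)\phi(x/q),\quad \omega^+(x)-\omega^-(x)=bc_1\bigl(\delta(x)-\delta(x/q)\bigr).
\end{align}

\subsection{Definition}
The algebra $\E_1$ (we take $\psi_0=1$ throughout) is generated by an invertible central element $C$ and the coefficients of
\begin{align*}
e(z)=\sum_{k\in\Z}e_kz^{-k},\qquad f(z)=\sum_{k\in\Z}f_kz^{-k},\qquad \psi^\pm(z)=\exp\Bigl(\sum_{r>0}\kappa_rh_{\pm r}z^{\mp r}\Bigr),
\end{align*}
subject to
\begin{align*}
&[h_r,h_s]=\delta_{r+s,0}\,(C^r-C^{-r})/(r\kappa_r)\qquad (r>0),\qquad [h_r,h_s]=0\qquad (r,s<0),\\
&g(C^{(1\pm1)/2}z,w)\psi^\pm(z)e(w)+g(w,C^{(1\pm1)/2}z)e(w)\psi^\pm(z)=0,\\
&g(w,C^{(1\mp1)/2}z)\psi^\pm(z)f(w)+g(C^{(1\mp1)/2}z,w)f(w)\psi^\pm(z)=0,\\
&\kappa_1[e(z),f(w)]=\delta(Cw/z)\psi^+(w)-\delta(Cz/w)\psi^-(z),\\
&g(z,w)e(z)e(w)+g(w,z)e(w)e(z)=0,\qquad g(w,z)f(z)f(w)+g(z,w)f(w)f(z)=0,\\
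&\Sym_{z_1,z_2,z_3}\frac{z_2}{z_3}[e(z_1),[e(z_2),e(z_3)]]=0,\qquad \Sym_{z_1,z_2,z_3}\frac{z_2}{z_3}[f(z_1),[f(z_2),f(z_3)]]=0.
\end{align*}
Adjoining an invertible central element $K$ gives $\E_1[K]$. In the Drinfeld coproduct $C$ and $K$ are group-like and, with $C_1=C\otimes1$, $C_2=1\otimes C$,
\begin{equation}\label{E1 coproduct}
\begin{aligned}
\Delta e(z)&=e(z)\otimes1+\psi^-(z)\otimes e(C_1z),&\quad \Delta\psi^-(z)&=\psi^-(z)\otimes\psi^-(C_1z),\\
\Delta f(z)&=f(C_2z)\otimes\psi^+(z)+1\otimes f(z),& \Delta\psi^+(z)&=\psi^+(C_2z)\otimes\psi^+(z).
\end{aligned}
\end{equation}

\subsection{Fused currents}
Give $e_k,f_k,h_k$ degree $k$. In this section all currents act on an admissible module, that is, a graded module with finite-dimensional components and degrees bounded above, on which $C$ is a scalar. Matrix elements are always taken between homogeneous vectors. We write $A\doteq B$ if corresponding matrix elements of $A$ and $B$ are expansions of the same rational function.

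The following wheel conditions are well known, cf.\ \cite{FJMM,N1}. We include a short proof.

\begin{lem}\label{wheel lem}
Each matrix element $P$ of $\prod_{k<l}g(z_k,z_l)\,e(z_1)\cdots e(z_n)$ is a skew-symmetric Laurent polynomial. It vanishes if $z_1=q_az_2$, $z_2=q_{a'}z_3$ with $a\ne a'$.
\end{lem}
\begin{proof}
The first claim follows from the quadratic relation and admissibility. For the second it is enough to take $n=3$, $a=1$, $a'=2$. Let $\ell_1=z_1-q_1z_2$, $\ell_2=z_2-q_2z_3$, $\ell_3=z_3-q_3z_1$, and expand their inverses in $z_2/z_1$, $z_3/z_2$, $z_1/z_3$ respectively. Multiplying the cubic relation by the polynomial $\prod_{k\neq l}g(z_k,z_l)/(\ell_1\ell_2\ell_3)$ we get
\begin{align*}
PS\,\ell_1^{-1}\ell_2^{-1}+S'\ell_2^{-1}\ell_3^{-1}+S''\ell_3^{-1}\ell_1^{-1}=0,
\end{align*}
where $S',S''$ are Laurent polynomials and
\begin{align*}
S=\Bigl(\frac{z_2}{z_3}-\frac{z_3}{z_2}-\frac{z_1}{z_2}+\frac{z_2}{z_1}\Bigr)\,g(z_2,z_1)g(z_3,z_2)\,\frac{g(z_3,z_1)}{\ell_3}.
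\end{align*}
Let $d$ be the total degree and take the coefficient of $z_1^{d-k}z_3^k$ for $k\gg0$. Only the first term contributes, and it gives a non-zero multiple of the value of $PS$ at $\ell_1=\ell_2=0$. There the first factor of $S$ equals $(q_2-q_1)(1+q_3)\ne0$, and the other factors do not vanish.
\end{proof}

By Lemma \ref{wheel lem} and its analog for $f(z)$, the fused currents
\begin{align*}
e^{(r)}(z)=c_1^r\,e(z)e(qz)\cdots e(q^{r-1}z),\qquad f^{(r)}(z)=(-c_1)^rf(q^{r-1}z)\cdots f(qz)f(z)
\end{align*}
are defined by specializing rational matrix elements at regular points. Let $k_0^\pm(z)$ be the power series in $z^{\mp1}$ with constant term $K^{\pm1}$ such that $k_0^\pm(qz)=\psi^\pm(z)k_0^\pm(z)$. For $r\geq0$ set
\begin{align*}
T^-_r(z)=k_0^-(q^{-r}z)\,e^{(r)}(q^{-r}z),\qquad T_r^+(z)=f^{(r)}(q^{-r}z)\,k_0^+(q^{-r}z),
\end{align*}
and let $T^\pm_{-1}(z)=0$. In the notation of \cite{FJM1}, $T_r^\pm(z)=k_r^\pm(q^{-r}z)$.

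\subsection{Properties of currents $T^\pm_r(z)$}
By \cite[Lemma 2.5]{FJM1},
\begin{equation}\label{Delta T}
\begin{aligned}
\Delta T_n^-(z)&=\sum_{r+s=n}T_r^-(z)\otimes T_s^-(C_1q^{-r}z),\\
\Delta T_n^+(z)&=\sum_{r+s=n}T_r^+(C_2q^{-s}z)\otimes T_s^+(z).
\end{aligned}
\end{equation}
Identities \eqref{Te} and \eqref{Tf} below are contained in \cite[Lemma 2.6]{FJM1}. We prove them together with the other two.

\begin{lem}\label{T lem}
For $r,s\ge0$ we have
\begin{align}
&\omega^\pm\bigl(C^{(1\pm1)/2}q^{-r}z/u\bigr)\psi^\pm(u)T_r^-(z)=\omega^\pm\bigl(C^{-(1\pm1)/2}z/u\bigr)T_r^-(z)\psi^\pm(u),\label{Tpsi}\\
&e(u)T_r^-(z)-\omega^-(z/u)T_r^-(z)e(u)\label{Te}\\
&\hspace{60pt}=b\,\delta(z/u)T^-_{r+1}(qz)-b\,\delta(q^{-r-1}z/u)\psi^-(u)T^-_{r+1}(z),\nn\\
&\omega^+(Cq^{-r}z/u)f(u)T_r^-(z)-T_r^-(z)f(u)\label{Tf}\\
&\hspace{60pt}=b\,\delta\Bigl(\frac{z}{Cqu}\Bigr)T^-_{r-1}(z/q)\psi^+(u)-b\,\delta(Cq^{-r}z/u)T^-_{r-1}(z),\nn\\
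&T_s^-(w)T_r^-(z)\doteq\frac{\phi(w/z)}{\phi(q^{r-s}w/z)}\,T_r^-(z)T_s^-(w).\label{TT}
\end{align}
The poles in $z/w$ of the matrix elements of $T_r^-(z)T_s^-(w)$ lie in a finite set depending only on $r,s$.
\end{lem}
Note that the fraction in \eqref{TT} is rational by \eqref{om}.
\begin{proof}
Put $y=q^{-r}z$. The defining relations give
\begin{gather*}
e(u)k_0^-(y)=\omega^+(y/u)k_0^-(y)e(u),\qquad k_0^-(y)f(u)=\omega^+(Cy/u)f(u)k_0^-(y),\\
\psi^+(u)k_0^-(y)=\frac{\omega^+(C^{-1}y/u)}{\omega^+(Cy/u)}k_0^-(y)\psi^+(u),\qquad e(u)e(y)\doteq\frac{\omega(qy/u)}{\omega(y/u)}e(y)e(u).
\end{gather*}
The currents $\psi^-(u)$ and $\psi^+(C^{-1}u)$ pass through $e(y)$ with the same factor as $e(u)$. The products of these factors telescope. We obtain \eqref{Tpsi} and
\begin{align*}
e(u)T_r^-(z)\doteq\omega(z/u)T_r^-(z)e(u),\qquad k_0^-(u)T_r^-(z)\doteq\frac{\phi(u/z)}{\phi(u/y)}T_r^-(z)k_0^-(u).
\end{align*}
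Since $\omega(z/u)=\phi(qu/z)/\phi(u/z)$, this yields \eqref{TT}. The claim on the poles follows from Lemma \ref{wheel lem} after moving the currents $k_0^-$ to the left.

A matrix element of $e(u)T_r^-(z)=\omega^+(y/u)k_0^-(y)e(u)e^{(r)}(y)$ has the form
\begin{align*}
\omega(y/u)\,P(u,y)\Big/\prod_{k=0}^{r-1}g(u,q^ky).
\end{align*}
By Lemma \ref{wheel lem}, the Laurent polynomial $P$ vanishes at $u=q^ky$ for $0\le k<r$, and at $u=q_2q^ky$, $u=q_3q^ky$ for $0<k<r$. Thus there remain at most simple poles at $u=z$ and $u=y/q$. The left hand side of \eqref{Te} is the difference of the two expansions of this function. The two residues are found from \eqref{om} and
\begin{align*}
c_1T_r^-(z)e(z)=T^-_{r+1}(qz),\qquad c_1k_0^-(y)e(y/q)e^{(r)}(y)=\psi^-(y/q)T^-_{r+1}(z).
\end{align*}

The left hand side of \eqref{Tf} equals $k_0^-(y)[f(u),e^{(r)}(y)]$. Commute $f(u)$ with the factors one at a time. Since $\psi^+(C^{-1}x)e(qx)=0$ and $e(x)\psi^-(qx)=0$, only $\psi^+$ from the last factor and $\psi^-$ from the first factor survive. They give the right hand side.
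\end{proof}

\section{Algebra $\A_{M,N}$}\label{A sec}
Fix $M,N\in\Z$. Put $\epsilon=(-1)^{M+1}$ and
\begin{align*}
\cq=\cq_1=q^{-1},\qquad \cq_2=q_2q^{1-M},\qquad \cq_3=q_3q^{1+M},
\end{align*}
with the corresponding logarithms. Objects of Section \ref{gl1 sec} built from these parameters carry a check. In particular, $\beta+\check\beta=M+1$. Let $\K_N$ be the quotient of $\E_1[K]\otimes\check\E_1[\check K]$ by the relation $C=s_1^N\check C$.

\subsection{Definition}
We recall the definition from \cite[Section 3.1]{FJM2} in a notation which treats $\E_1$ and $\check\E_1$ alike.

Bold letters denote pairs, $\bz=(z,\cz)$, $\bC=(C,\check C)$, $\br=(r,\check r)$, $\bq^\br=(q^r,\cq^{\check r})$, which are multiplied componentwise. Sums over $\br,\bs$ run over $\Z_{\ge0}^2$, and $|\br|=r+\check r$. Unless stated otherwise, $\cz$ is a constant multiple of $z$. We set $\delta(\bz)=\delta(z)$ if $\cz=z$, and $\delta(\bz)=0$ otherwise. Let
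\begin{align*}
\bT^\pm_\br(\bz)=T_r^\pm(z)\check T^\pm_{\check r}(\cz).
\end{align*}

Consider currents $A_i(z)$, where $i$ runs over $\Z$ or over $\Z+\frac12$, and write $A(\bz)=A_i(z)$ for $\bz=(z,q^iz)$. For instance, $A(qz,\cz)=A_{i-1}(qz)$ and $A(z,\cq\cz)=A_{i-1}(z)$. We call $A$ a \emph{left family} if
\begin{align}
&KA(\bz)=q_2^{\beta/2}A(\bz)K,\qquad \psi^\pm(u)A(\bz)=\omega^\pm\bigl(C^{-(1\pm1)/2}z/u\bigr)A(\bz)\psi^\pm(u),\label{Lpsi}\\
&e(u)A(\bz)-\omega^-(z/u)A(\bz)e(u)=b\,\delta(z/u)A(qz,\cz),\label{Le}\\
&[f(u),A(\bz)]=b\,\delta\Bigl(\frac{z}{Cqu}\Bigr)A(z/q,\cz)\psi^+(u),\label{Lf}
\end{align}
and if the checked relations, in which $\cz$ takes the role of $z$, hold as well. Similarly, write $B(\bw)=B_j(w)$ for $\bw=(w,q^{-j}w)$. We call $B$ a \emph{right family} if
\begin{align}
&B(\bw)K=q_2^{\beta/2}KB(\bw),\qquad B(\bw)\psi^\pm(u)=\omega^\pm\bigl(C^{-(1\mp1)/2}w/u\bigr)\psi^\pm(u)B(\bw),\label{Rpsi}\\
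&B(\bw)f(u)-\omega^+(w/u)f(u)B(\bw)=b\,\delta(w/u)B(qw,\cw),\label{Rf}\\
&[B(\bw),e(u)]=b\,\delta\Bigl(\frac{w}{Cqu}\Bigr)\psi^-(u)B(w/q,\cw),\label{Re}
\end{align}
together with the checked relations.

Define $(x)_n$ for $n\in\Z$ by $(x)_0=1$ and $(x)_{n+1}=(1-q^nx)(x)_n$. Set
\begin{align*}
G_n(x)&=q_2^{-M}q^{M(M-1)/2}\frac{(x)_n\,(qx)_n}{(x/q_2)_{n+M}\,(x/q_3)_{n-M}}&&(n\in\Z),\\
\gamma_n(z,w)&=\prod_{r=1}^{n-1}(z-q^rw)\prod_{r=0}^{M-n-1}(z-q_2q^{-r}w)\prod_{r=0}^{-M-n-1}(z-q_3q^{-r}w)&&(n\ge0),
\end{align*}
where a product over an empty range is $1$. We write $G(\bx)=G_n(x)$ for $\bx=(x,q^nx)$. Then
\begin{align}\label{G}
G^+(\bx)=\phi(x)\check\phi(\cx),\qquad G(\bx)G(\bx^{-1})=1,\qquad \epsilon\, G_0(1)=-1.
\end{align}
The first equality is seen by taking logarithms. The other two follow from $G_0(w/z)=(-1)^M\gamma_0(z,w)/\gamma_0(w,z)$ and $G_{n+1}(x)=G_n(x)/\check\omega(q^nx)$.

\medskip

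Choose cosets $\tau,\tau'\in\{\Z,\Z+\frac12\}$ with $\tau=\tau'+N/2$. The algebra $\A_{M,N}$ of type $(\tau,\tau')$ is generated by $\K_N$ and the coefficients of $X^+_i(z)$, $i\in\tau$, and $X_j^-(z)$, $j\in\tau'$, where $X_i^\pm(z)=\sum_{k\in\Z}X^\pm_{i,k}z^{-k}$. For even $M$ these currents are odd. Thus the bracket of two of them is $[X,X']=XX'-\epsilon X'X$, and tensor products obey the sign rule. The relations fall into three groups.

\smallskip
\noindent(R1) $X^+$ is a left family and $X^-$ is a right family.

\smallskip
\noindent(R2) For $n=j-i\geq0$, with the fractions expanded in $z/w$,
\begin{align*}
\gamma_n(z,w)X_i^+(z)X_j^+(w)&=\epsilon\,\frac{\gamma_n(z,w)}{G_n(w/z)}\,X_j^+(w)X_i^+(z),\\
\gamma_n(w,z)X_i^-(z)X_j^-(w)&=\epsilon\,\frac{\gamma_n(w,z)}{G_n(z/w)}\,X_j^-(w)X_i^-(z).
\end{align*}

\noindent(R3) For all $i,j$,
\begin{align*}
[X^+(\bz),X^-(\bw)]=\sum_\br\delta(\bC\bq^{-\br}\bw/\bz)\,\bT^+_\br(\bw)-(-1)^N\sum_\br\delta(\bC\bq^{-\br}\bz/\bw)\,\bT^-_\br(\bz).
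\end{align*}

The two sums in (R3) reduce to $|\br|=N/2+i+j$ and $|\br|=N/2-i-j$ respectively. The coefficients in the first line of (R2) are denoted in \cite{FJM2} by $\gamma_{i,j}(z,w)$ and $(-1)^{n-1}\gamma_{j,i}(w,z)$. For $M=1$, the choices $\tau'=\Z$ and $\tau'=\Z+\frac12$ give the algebras $\A_N$ and $\A_N^-$ of \cite{FJM1}.

\subsection{Admissible modules}
An \emph{admissible} $\A_{M,N}$ module is a space $W=\bigoplus_{d\in\Z,\,\alpha\in\Z^p}W_{d,\alpha}$, for some $p\ge1$, with operators satisfying the relations, such that
\begin{itemize}
\item $C$ is a scalar, and each $W_\alpha=\bigoplus_dW_{d,\alpha}$ is a graded $\K_N$ module with finite-dimensional components and degrees bounded above;
\item $X^\pm_{i,k}W_{d,\alpha}\subset\sum_{l=1}^pW_{d+k,\alpha\pm\varepsilon_l}$, where $\varepsilon_1,\dots,\varepsilon_p$ is the standard basis of $\Z^p$.
\end{itemize}
For even $M$ the parity of $W_\alpha$ is that of $\alpha_1+\dots+\alpha_p$. The modules of \cite{FJM1} have $p=1$. We allow any $p$, as in \cite[Section 2.5]{FJM2}, so that a tensor product can keep the weight of each factor.

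On an admissible module, (R2) for $X^+$ is equivalent to the following two properties of $Z(\bz,\bw)=Z_{ij}(z,w)=X^+_i(z)X_j^+(w)$:
\begin{align}
&Z(\bw,\bz)\doteq\epsilon\, G(\bw/\bz)Z(\bz,\bw)\quad\text{for all }i,j,\label{exchange}\\
&\text{matrix elements of }\gamma_{j-i}(z,w)Z_{ij}(z,w)\text{ are Laurent polynomials for }j\ge i.\label{poles}
\end{align}
We also record three consequences of \eqref{Lpsi}, \eqref{Rpsi}, and \eqref{G}, obtained by solving the difference equations for $k_0^\pm$ and $\check k_0^\pm$:
\begin{align}
\bT_0^-(\bx)X^+(\bz)&=G^+(\bx/\bz)\,X^+(\bz)\bT^-_0(\bx),\label{k1}\\
X^-(\bw)\bT_0^-(\bx)&=G^+(\bC\bx/\bw)\,\bT_0^-(\bx)X^-(\bw),\label{k2}\\
\bT_0^+(\by)X^+(\bz)&=G^+(\bC^{-1}\bz/\by)^{-1}X^+(\bz)\bT_0^+(\by).\label{k3}
\end{align}

\subsection{Symmetries}\label{sym sec}
The following four statements are checked by substitution in the relations.

\emph{Relabeling} (cf.\ \cite[Lemma 5.1]{FJM1}). Replacing $X_i^\pm(z)$ by $X^\pm_{i\pm1/2}(z)$, and $z$ by $s_1z$ in the currents of $\check\E_1$, identifies the two types of $\A_{M,N}$.

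\emph{Exchange of colors} (\cite{FJM2}). The relations are invariant under $q_2\leftrightarrow q_3$, $M\mapsto-M$.

\emph{Scaling.} Given $t^{1/2}\in\C^\times$, multiply $e,\check e$ by $t$, multiply $f,\check f$ by $t^{-1}$, $X_i^\pm$ by $t^{-i}$, and $K$ by $t^{N/2}$. This is an automorphism, and it multiplies $\bT_\br^\pm$ by $t^{\pm(N/2-|\br|)}$. We denote the twist of a module $W$ by $W(t)$.

\emph{Transposition.} The graded dual $W^*$ is an admissible module over $\A_{M,N}$ with parameters $q_i^{-1}$. Here $e(z)$, $f(z)$, $\psi^\pm(z)$, $K$, $C$, $X^+(\bz)$, $X^-(\bz)$ act by the transposes of
\begin{align*}
-f(z^{-1}),\quad -e(z^{-1}),\quad \psi^\mp(z^{-1}),\quad K^{-1},\quad C^{-1},\quad X^-(\bz^{-1}),\quad (-1)^{N+1}X^+(\bz^{-1}),
\end{align*}
and likewise for $\check\E_1[\check K]$. Indeed, inverting the parameters turns $b$, $c_1$, $\omega(x)$, $G_n(x)$ into $-b$, $c_1$, $\omega(x^{-1})$, $G_n(x^{-1})$, and $\bT^\pm_\br(\bz)$ acts on $W^*$ by the transpose of $\bT_\br^\mp(\bz^{-1})$.

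\section{Coproduct and tensor products}\label{main sec}
Let $W_1$ and $W_2$ be admissible modules over $\A_{M,N_1}$ and $\A_{M,N_2}$. After relabeling, we may assume that their types are $(\tau,\tau')$ and $(\tau',\tau'')$. We take $\A_{M,N_1+N_2}$ of type $(\tau,\tau'')$. The space $W_1\otimes W_2$ is graded by the total degree and by the pair of weights.

\subsection{The coproduct}
Define $\Delta$ on $\K_{N_1+N_2}$ by \eqref{E1 coproduct} and its checked version, and set
\begin{equation}\label{Delta X}
\Delta X^+(\bz)=X^+(\bz)\otimes1+Y^+(\bz),\qquad \Delta X^-(\bw)=Y^-(\bw)+(-1)^{N_1}\,1\otimes X^-(\bw),
\end{equation}
where
\begin{equation}\label{Y}
Y^+(\bz)=\sum_\br\bT^-_\br(\bz)\otimes X^+(\bC_1\bq^{-\br}\bz),\qquad Y^-(\bw)=\sum_\bs X^-(\bC_2\bq^{-\bs}\bw)\otimes\bT^+_\bs(\bw).
\end{equation}
In the notation of \cite{FJM1}, for example,
\begin{align*}
Y_i^+(z)=\sum_{r,\check r\ge0}k_r^-(q_1^{-r}z)\check k^-_{\check r}(q_1^{i+\check r}z)\otimes X^+_{i+r+\check r-N_1/2}(C_1q_1^{-r}z).
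\end{align*}
These sums converge in the tensor product completed with respect to the scaling degree of the first factor. In other words, let $t^{1/2}$ be an indeterminate, and let $\W$ be $W_1(t)\otimes W_2$ with scalars extended to $\C((t^{1/2}))$. On $\W$ the terms of $Y_i^+$ and $Y_j^-$ acquire the factors
\begin{align}\label{t powers}
t^{|\br|-N_1/2}\qquad\text{and}\qquad t^{|\bs|-j-N_2/2}
\end{align}
respectively, so both sums are well defined.

\begin{thm}\label{coproduct thm}
For all $M,N_1,N_2\in\Z$, formulas \eqref{E1 coproduct}, \eqref{Delta X} define a homomorphism $\Delta:\A_{M,N_1+N_2}\to\A_{M,N_1}\hat\otimes\A_{M,N_2}$. That is, for all admissible $W_1,W_2$ they define an action of $\A_{M,N_1+N_2}$ on $\W$. The coproduct is coassociative, and the trivial representation of $\A_{M,0}$ is a counit.
\end{thm}

The proof is given in Section \ref{app1 sec}.

\begin{rem}\label{R rem}
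In the introduction of \cite{FJM2} the infinite parts of the coproduct are written as $\R^{-1}(1\otimes X^+)\R$ and $\R^{-1}(X^-\otimes1)\R$, where $\R$ is the universal $R$ matrix of $\E_1\otimes\check\E_1$ (see \cite{N2}). We take the series \eqref{Y} as the meaning of these expressions, and our proofs do not use $\R$. The formal translation is as follows.

By (R1), $X^+$ spans a vector representation under the adjoint action. Hence $(\mathrm{id}\otimes\Delta)\R^{-1}=\R_{12}^{-1}\R_{13}^{-1}$ gives
\begin{align*}
\R^{-1}(1\otimes X^+(\bz))\R=\sum_\br L_r(z)\check L_{\check r}(\cz)\otimes X^+(\bC_1\bq^{-\br}\bz),
\end{align*}
where $L_r(z)$ are the entries of the inverse $R$ matrix of $\E_1$ with the second leg in the vector representation. For these entries the intertwining property of $\R$ with respect to $e(u)$ is exactly \eqref{Te} with $r\ge-1$. The case $r=-1$ is the difference equation for $k_0^-(z)$, and the case $r\ge0$ determines $L_{r+1}$ from $L_r$. So $L_r=T_r^-$ if we normalize $L_0(0)=K^{-1}$. The case of $X^-$ is the transposed one. This normalization and the sign $(-1)^{N_1}$ in \eqref{Delta X} agree with \cite[Theorem 5.6]{FJM1}. \qed
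\end{rem}

\subsection{Tensor products}
We call a sequence \emph{quasi-polynomial with exponents in} $\Sigma\subset\C^\times$ if it is a finite sum $\sum_{\mu\in\Sigma}P_\mu(i)\mu^i$ with polynomials $P_\mu$. Equivalently, it satisfies a linear recurrence with constant coefficients whose characteristic roots lie in $\Sigma$.

\begin{lem}\label{qp lem}
In an admissible module, every matrix element of $X^\pm_{i,k}$ is quasi-polynomial in $i$.
\end{lem}
\begin{proof}
Fix weights $\alpha,\alpha'$ and a degree $d$. Let $\xi_i$ be the element of the finite-dimensional space $H=\mathrm{Hom}(W_{\ge d,\alpha},W_{\alpha'}/W_{<d,\alpha'})$ induced by $\sum_kX^+_{i,k}$. From \eqref{Lf},
\begin{align*}
b\,X^+_{i+1}(z/q)=[f_0,X_i^+(z)]\,\psi^+(C^{-1}z/q)^{-1}.
\end{align*}
The coefficients of $\psi^+$ do not lower the degree. Therefore $\xi_{i+1}=L\xi_i$ for a linear operator $L$ on $H$ which does not depend on $i$. All $\xi_i$ lie in $\bigcap_nL^nH$, where $L$ is invertible, and the claim for $X^+$ follows. For $X^-$ apply transposition.
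\end{proof}

The \emph{spectrum} $\sigma(W)$ is the smallest subset of $\C^\times$ which is stable under multiplication by $q^{\pm1}$ and contains the exponents of all matrix elements of all $X^\pm_{i,k}$. It is at most countable, it does not change under relabeling, and $\sigma(W(t))=t^{-1}\sigma(W)$.

\begin{thm}\label{tensor thm}
Let $W_1,W_2$ be admissible modules over $\A_{M,N_1}$, $\A_{M,N_2}$.
\begin{enumerate}
\item Up to a power of $t^{1/2}$, every matrix element of a coefficient of $Y^\pm_i(z)$ on $\W$ is a rational function of $t$. Its poles in $\C^\times$ lie in $\{\mu_1/\mu_2\mid \mu_1\in\sigma(W_1),\ \mu_2\in\sigma(W_2)\}$.
\item If $\sigma(W_1)\cap\sigma(W_2)=\emptyset$, then evaluation at $t^{1/2}=1$ makes $W_1\otimes W_2$ an admissible $\A_{M,N_1+N_2}$ module, and $\sigma(W_1\otimes W_2)\subset\sigma(W_1)\cup\sigma(W_2)$.
\item For three modules with pairwise disjoint spectra, $(W_1\otimes W_2)\otimes W_3=W_1\otimes(W_2\otimes W_3)$.
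\end{enumerate}
In particular, for arbitrary $W_1,W_2$, the space $W_1(t)\otimes W_2$ is an admissible $\A_{M,N_1+N_2}$ module for all but countably many $t\in\C^\times$.
\end{thm}

The proof is given in Section \ref{app2 sec}.

Suppose that both factors have $p=1$. If one of them has finitely many weights, or if both have degrees bounded above and finite-dimensional components of each degree, then the tensor product is also admissible with respect to the total weight, that is, in the sense of \cite{FJM1}.

\subsection{Free field representations}
Let $\F_c(v)$ and $\check\F_c(\check v)$, $c=1,2,3$, be the Fock modules of $\E_1$ and $\check\E_1$, normalized as in \cite[Section 2.3]{FJM2}. We use two results of \cite[Section 4]{FJM2}.

First, $\F_1(v)$ and $\check\F_1(\check v)$ are $\A_{M,1}$ modules on which $X^\pm_i(z)=0$. Their spectra are empty.

Second, let $v=q^\lambda$, $\check v=\cq^{\check\lambda}$, where $\lambda+\check\lambda+(M+1)/2\in\Z$. Then
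\begin{align*}
\Fb_{2;2}(v;\check v)=\bigoplus_{n\in\Z}\F_2(q_3^{-n}v)\boxtimes\check\F_2(\cq_3^{-n}\check v)
\end{align*}
is an admissible $\A_{M,M-1}$ module. The current $X^\pm(\bz)$ maps the $n$-th summand to the $(n\pm1)$-st one by a vertex operator, which is a non-zero constant multiple of
\begin{align}\label{VO}
z^{\pm(\lambda+n\beta)+\beta/2}\ \cz^{\,\pm(\check\lambda+n\check\beta)+\check\beta/2}
\end{align}
times a normally ordered exponential of a linear form in $h_rz^{-r}$, $\check h_r\cz^{-r}$.

Put $\Gamma=q_1^\Z q_2^\Z$. From \eqref{VO} we read off $\sigma(\Fb_{2;2}(v;\check v))=s_3v^{-1}\Gamma$. The exchange of colors gives an $\A_{M,-M-1}$ module $\Fb_{3;3}(v;\check v)$ with spectrum $s_2v^{-1}\Gamma$.

\begin{cor}\label{free cor}
Take $n_1$ modules $\F_1$ or $\check\F_1$ with arbitrary parameters, $n_2$ modules $\Fb_{2;2}(v_k;\check v_k)$, and $n_3$ modules $\Fb_{3;3}(v_l';\check v'_l)$. Assume that the numbers $v_k/s_3$, $v'_l/s_2$ are pairwise distinct in $\C^\times/\Gamma$. Then the tensor product of these modules, in any order, is an admissible $\A_{M,N}$ module with
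\begin{align*}
N=n_1+(M-1)n_2-(M+1)n_3.
\end{align*}
In particular, for all $M,N\in\Z$ the algebra $\A_{M,N}$ has an admissible module on which $X^+$ is non-zero.
\end{cor}
\begin{proof}
Apply Theorem \ref{tensor thm} repeatedly. One of the numbers $M-1$, $-M-1$ is negative, so every $N$ is obtained with $n_2+n_3>0$. If the first factor is $\Fb_{2;2}$ or $\Fb_{3;3}$, then $X^+\otimes1$ is a non-zero homogeneous component of $\Delta X^+$.
\end{proof}

The next statement shows that the hypothesis of Theorem \ref{tensor thm}(2) cannot be removed, even by changing formulas \eqref{Delta X}. The case $M\le0$ follows from it by the exchange of colors.

\begin{prop}\label{sharp prop}
Let $M\ge0$ and $W=\Fb_{2;2}(v;\check v)$ with $\lambda+\check\lambda+(M+1)/2=0$. The action \eqref{E1 coproduct} of $\K_{2M-2}$ on $W\otimes W$ does not extend to an action of $\A_{M,2M-2}$ in which $X^\pm_{i,k}$ have degree $k$.
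\end{prop}

The proof is given in Section \ref{sharp sec}.

\section{Appendix: Proof of Theorem \ref{coproduct thm}}\label{app1 sec}
We work on $\W$. The factors \eqref{t powers} are implicit in the action on $W_1(t)$, and statements about rational functions and Laurent polynomials refer to the coefficient of each power of $t$.

Transposition followed by the flip of the factors preserves \eqref{E1 coproduct} and turns $1\otimes X^-$ and $Y^-$ into the currents $X^+\otimes1$ and $Y^+$ of $W_2^*\otimes W_1^*(t^{-1})$. These differ from the currents of $W_2^*(t)\otimes W_1^*$ by the scaling automorphism. Hence it suffices to prove (R1) and (R2) for $\Delta X^+$.

\subsection{The first group of relations}
Relations (R1) are linear in $X^+$, so they follow from the next lemma.

\begin{lem}\label{R1 lem}
Each of $X^+\otimes1$ and $Y^+$ is a left family on $\W$. Each of $1\otimes X^-$ and $Y^-$ is a right family.
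\end{lem}
\begin{proof}
For $X^+\otimes1$ this is immediate from \eqref{E1 coproduct}. For $Y^+$ we check the relations with $\E_1$, the checked ones being identical. The second arguments and the currents $\check T^-_{\check r}$ do not change in the computation. We omit them and write $Y^+=\sum_rT_r^-(z)\otimes X_{(r)}$, where $X_{(r)}$ is the current $X^+$ with first argument $C_1q^{-r}z$.

Relation \eqref{Lpsi} follows from \eqref{Tpsi}. By \eqref{Tpsi}, \eqref{Te}, and \eqref{Le},
\begin{align*}
&\Delta e(u)\,Y^+-\omega^-(z/u)\,Y^+\Delta e(u)\\
&\quad=b\sum_{r\ge0}\Bigl(\delta(z/u)T^-_{r+1}(qz)-\delta(q^{-r-1}z/u)\psi^-(u)T^-_{r+1}(z)\Bigr)\otimes X_{(r)}\\
&\qquad+b\sum_{r\geq0}\delta(q^{-r}z/u)\psi^-(u)T_r^-(z)\otimes X_{(r-1)}.
\end{align*}
The terms containing $\psi^-(u)$ cancel, except for the term $r=0$ of the last sum. Since $\psi^-(z)T_0^-(z)=T_0^-(qz)$, the result is $b\,\delta(z/u)Y^+(qz,\cz)$.

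By \eqref{Lpsi}, \eqref{Tf}, and \eqref{Lf},
\begin{align*}
[\Delta f(u),Y^+]&=b\sum_{r\geq1}\delta\Bigl(\frac{z}{C_1C_2qu}\Bigr)T^-_{r-1}(z/q)\psi^+(C_2u)\otimes X_{(r)}\psi^+(u)\\
&\quad-b\sum_{r\ge1}\delta\Bigl(\frac{C_1z}{C_2q^ru}\Bigr)T^-_{r-1}(z)\otimes X_{(r)}\psi^+(u)\\
&\quad+b\sum_{r\ge0}\delta\Bigl(\frac{C_1z}{C_2q^{r+1}u}\Bigr)T_r^-(z)\otimes X_{(r+1)}\psi^+(u).
\end{align*}
The last two sums cancel, and we obtain \eqref{Lf}.
\end{proof}

\subsection{The second group of relations}
We first show that (R1) almost forces the pole condition \eqref{poles}.

Let $Z(\bz,\bw)=Z_{ij}(z,w)$ be a finite sum of products $A(\bz)A'(\bw)$ of left families on $\W$, and assume that its matrix elements are rational. Fix an integer $m$. For $x,\cx\in\C^\times$ with $x/\cx=q^n$, $n\in\Z$, consider the coefficients of $t^k$, $k\le m$, in all matrix elements of all $Z_{ij}(z,w)$ with $j-i=n$. Let $\nu(x,\cx)\in\Z\cup\{\pm\infty\}$ be the infimum of their orders of vanishing at $z/w=x$. At this point $\bz/\bw=(x,\cx)$.

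\begin{lem}\label{pole lem}
Assume that for every $m$
\begin{enumerate}
\item[(a)] for each $n$, we have $\nu(x,q^{-n}x)\ge0$ for all but finitely many $x\notin q^\Z$;
\item[(b)] either $\nu(1,1)\ge1$, or $\nu(q^k,q^k)\ge0$ for some $k\ge1$.
\end{enumerate}
Then $Z$ satisfies \eqref{poles}.
\end{lem}
\begin{proof}
Applying \eqref{Le} twice we get
\begin{align*}
\Delta e(u)Z(\bz,\bw)&-\omega^-(z/u)\omega^-(w/u)Z(\bz,\bw)\Delta e(u)\\
&=b\,\delta(z/u)Z((qz,\cz),\bw)+b\,\delta(w/u)\omega^-(z/w)Z(\bz,(qw,\cw)).
\end{align*}
By admissibility, the coefficient of a power of $u$ in a matrix element of the left hand side is a finite combination of matrix elements of $Z(\bz,\bw)$. Its coefficients are Laurent polynomials in $z,w$. They are polynomials in $t$, because $\Delta e(u)$ contains no negative powers of $t$. Multiply by $u-w$ or by $u-z$ and take the constant term in $u$. We find that, up to order $t^m$, both
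\begin{align*}
(z-w)Z((qz,\cz),\bw)\qquad\text{and}\qquad (z-w)\omega(z/w)Z(\bz,(qw,\cw))
\end{align*}
vanish at $z/w=x$ to order at least $\nu(x,\cx)$. Writing $\chi$ for the indicator of a condition, we obtain
\begin{align}
\nu(qx,\cx)&\ge\nu(x,\cx)-\chi(x=1),\label{up}\\
\nu(x/q,\cx)&\ge\nu(x,\cx)+\chi(x=q)-\chi\bigl(x\in\{q_2^{-1},q_3^{-1}\}\bigr).\label{down}
\end{align}
The current $\check e(u)$ gives the checked inequalities in the second argument.

Consider first $x\in q^\Z$. The four inequalities say that
\begin{align*}
\nu(q^a,\cq^{\check a})+\chi(a\ge1)+\chi(\check a\ge1)
\end{align*}
does not depend on $(a,\check a)\in\Z^2$. By (b) it is at least $1$. So a pole is at most simple and requires $a,\check a\geq1$. Since $a+\check a=n$, it is located at $x=q^a$ with $1\le a\le n-1$.

Now let $x\notin q^\Z$. By (a), $\nu(q^{-k}x,\cq^k\cx)\ge0$ for large $k$. Return from this point to $(x,\cx)$ using \eqref{up} in the first argument and the checked \eqref{down} in the second. As $\cq_2/\cq_3\notin q^\Z$, the bound drops at most once. Hence $\nu(x,\cx)\ge-1$, and a pole requires $\cx=\cq_c^{-1}\cq^{-\check l}$ for some $c\in\{2,3\}$ and $\check l\ge1$. Starting instead from $(q^kx,\cq^{-k}\cx)$, we see that a pole also requires $x=q_c^{-1}q^{-l}$ with $l\ge1$. The index $c$ is the same since $x/\cx\in q^\Z$. Then $q^n=(\cq_c/q_c)q^{-l-\check l}$. For $c=3$ this gives $x=q_2q^{1-l}$ with $1\le l\le M-n$. For $c=2$ it gives $x=q_3q^{1-l}$ with $1\le l\le -M-n$.

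For $n\ge0$ all poles are therefore simple and located at zeros of $\gamma_n$. As $m$ is arbitrary, the lemma follows.
\end{proof}

Write $\Delta X^+(\bz)\Delta X^+(\bw)=X^+(\bz)X^+(\bw)\otimes1+Z'(\bz,\bw)+Z''(\bz,\bw)$, where
\begin{align*}
Z'(\bz,\bw)&=(X^+(\bz)\otimes1)Y^+(\bw)+Y^+(\bz)(X^+(\bw)\otimes1),\\
Z''(\bz,\bw)&=Y^+(\bz)Y^+(\bw).
\end{align*}
The first summand satisfies \eqref{exchange} and \eqref{poles}. We show that so do $Z''$ and $Z'$.

\medskip

\emph{The term $Z''$.} It is the sum over $\br,\bs$ of
\begin{align*}
\bT^-_\br(\bz)\bT^-_\bs(\bw)\otimes X^+(\bC_1\bq^{-\br}\bz)X^+(\bC_1\bq^{-\bs}\bw).
\end{align*}
By \eqref{TT} and \eqref{G}, reversing the order in the first tensor factor multiplies it by $G(\bw/\bz)/G(\bq^{\br-\bs}\bw/\bz)$. Reversing the order in the second multiplies it by $\epsilon\,G(\bq^{\br-\bs}\bw/\bz)$. This proves \eqref{exchange}.

The power of $t$ attached to this term is $|\br|+|\bs|-N_1$, which does not depend on $i,j$. By Lemma \ref{T lem} and (R2) in $W_2$, its poles lie in a finite set depending only on $\br,\bs$, and $j-i$. So for fixed $m,n$ we have $\nu(x,q^{-n}x)\ge0$ for all but finitely many $x\in\C^\times$. Lemma \ref{pole lem} gives \eqref{poles}.

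\medskip

\emph{The term $Z'$.} Put $\bx=\bq^{-\br}\bz$ and $E=e^{(r)}(x)\check e^{(\check r)}(\cx)$, so that $\bT_\br^-(\bz)=\bT_0^-(\bx)E$. Let
\begin{align*}
\Pi=\prod_{k=1}^r(z-q^kw)\prod_{k=1}^{\check r}(\cz-\cq^k\cw).
\end{align*}
Multiplication by $u-w$ removes the right hand side of \eqref{Le}. Therefore
\begin{align*}
\Pi\, E\,X^+(\bw)=\Pi\,\frac{G^+(\bz/\bw)}{G^+(\bx/\bw)}\,X^+(\bw)E.
\end{align*}
Up to a monomial, a matrix element on the left is a Laurent series in $w/z$, and on the right it is a Laurent series in $z/w$. Hence it is a Laurent polynomial. So are the matrix elements of $\Pi\,\bT_\br^-(\bz)X^+(\bw)$, and \eqref{k1} gives
\begin{align}\label{TX}
\bT_\br^-(\bz)X^+(\bw)\doteq G(\bz/\bw)X^+(\bw)\bT^-_\br(\bz).
\end{align}
By the sign rule, $Y^+(\bz)(X^+(\bw)\otimes1)\doteq\epsilon\,G(\bz/\bw)(X^+(\bw)\otimes1)Y^+(\bz)$. Together with $G(\bx)G(\bx^{-1})=1$, this proves \eqref{exchange} for $Z'$.

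By \eqref{TX}, the poles of $Z'_{ij}$ with $z/w\notin q^\Z$ are among the zeros of $G_{j-i}(w/z)$. Thus (a) holds. For $i=j$, the functions $\Pi$ and $G_0$ are finite and non-zero at $z=w$, so $Z'_{ii}$ is regular there. Then \eqref{exchange} and $\epsilon\,G_0(1)=-1$ force $Z'_{ii}(z,z)=0$. Hence $\nu(1,1)\ge1$, and Lemma \ref{pole lem} gives \eqref{poles}. This proves (R2).

\subsection{The third group of relations}
Put $N=N_1+N_2$ and $\bC=\bC_1\bC_2$.

\begin{lem}\label{YY lem}
We have $[Y^+(\bz),Y^-(\bw)]=0$.
\end{lem}
\begin{proof}
Consider the bracket of the $\br$-th term of $Y^+$ with the $\bs$-th term of $Y^-$. Put $\bx=\bq^{-\br}\bz$, $\by=\bq^{-\bs}\bw$, and write $\bT^-_\br(\bz)=\bT^-_0(\bx)E$, $\bT^+_\bs(\bw)=F\,\bT_0^+(\by)$, where $E$ is as above and $F=f^{(s)}(y)\check f^{(\check s)}(\check y)$. Abbreviate $X^+=X^+(\bC_1\bx)$ and $X^-=X^-(\bC_2\by)$. Move $\bT_0^-$ to the left and $\bT_0^+$ to the right. The factors produced by \eqref{k2} and \eqref{k3} are inverse to each other, so the bracket equals
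\begin{align*}
\epsilon\,(\bT_0^-(\bx)\otimes1)\bigl(EX^-\otimes X^+F-X^-E\otimes FX^+\bigr)(1\otimes\bT_0^+(\by)).
\end{align*}
By \eqref{Lf} and \eqref{Re}, it is annihilated by the product of
\begin{align*}
\prod_{k=1}^r(C_2y-C_1q^kx)\prod_{k=1}^s(C_1x-C_2q^ky)
\end{align*}
and the checked version of this polynomial. According to \eqref{t powers}, write
\begin{align*}
Z_{ij}(z,w)=[Y_i^+(z),Y_j^-(w)]=t^{-j-N/2}\sum_{m\ge0}t^mZ_{ij}^{(m)}(z,w).
\end{align*}
Only the terms with $|\br|+|\bs|=m$ enter $Z^{(m)}$. Hence there are non-zero polynomials $P_m,\check P_m$, independent of $i,j$, such that
\begin{align}\label{local}
P_m(z/w)\check P_m(\cz/\cw)\,Z^{(m)}(\bz,\bw)=0.
\end{align}

Lemma \ref{R1 lem} and relations \eqref{Lpsi}, \eqref{Le}, \eqref{Re} give
\begin{align*}
\Delta e(u)Z_{ij}(z,w)&-\omega^-(z/u)Z_{ij}(z,w)\Delta e(u)\\
&=b\,\delta(z/u)Z_{i-1,j}(qz,w)-b\,\delta\Bigl(\frac{w}{Cqu}\Bigr)\Delta\psi^-(u)Z_{i,j-1}(z,w/q).
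\end{align*}
Assume by induction that $Z^{(m')}=0$ for $m'<m$, and compare the coefficients of $t^{m-j-N/2}$. The last term does not contribute, since $Z_{i,j-1}$ carries an extra factor $t$. We conclude that a Laurent polynomial in $z,w$ which annihilates $Z^{(m)}(\bz,\bw)$ also annihilates $Z^{(m)}((qz,\cz),\bw)$. Using $\check e(u)$, we find in the same way that it annihilates $Z^{(m)}((z,\cq\cz),\bw)$. Therefore \eqref{local} implies
\begin{align*}
P_m(q^{-k}z/w)\check P_m(\cq^{-k}\cz/\cw)\,Z^{(m)}(\bz,\bw)=0\qquad\text{for all }k\ge0.
\end{align*}
Fix $i,j$. The prefactors for $k=0$ and for $k\gg0$ are polynomials in $z/w$ without common roots in $\C^\times$. They generate the unit ideal of $\C[(z/w)^{\pm1}]$, so $Z^{(m)}=0$.
\end{proof}

Clearly $[X^+\otimes1,1\otimes X^-]=0$. Set
\begin{align*}
\Xi=\sum_{\br,\bs}\delta\Bigl(\frac{\bC_1\bq^{-\br}\bz}{\bC_2\bq^{-\bs}\bw}\Bigr)\bT_\br^-(\bz)\otimes\bT^+_\bs(\bw).
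\end{align*}
Applying (R3) in $W_1$ and in $W_2$, and then \eqref{Delta T}, we obtain
\begin{align*}
[X^+(\bz)\otimes1,Y^-(\bw)]&=\sum_\br\delta(\bC\bq^{-\br}\bw/\bz)\,\Delta\bT_\br^+(\bw)-(-1)^{N_1}\Xi,\\
[Y^+(\bz),1\otimes X^-(\bw)]&=\Xi-(-1)^{N_2}\sum_\br\delta(\bC\bq^{-\br}\bz/\bw)\,\Delta\bT^-_\br(\bz).
\end{align*}
The first line plus $(-1)^{N_1}$ times the second is (R3) for $\Delta X^\pm$.

\subsection{Coassociativity and counit}
By \eqref{Delta T}, both iterated coproducts of $X^+(\bz)$ equal
\begin{equation}\label{triple}
\begin{aligned}
&X^+(\bz)\otimes1\otimes1+Y^+(\bz)\otimes1\\
&\qquad+\sum_{\br,\bs}\bT_\br^-(\bz)\otimes\bT^-_\bs(\bC_1\bq^{-\br}\bz)\otimes X^+(\bC_1\bC_2\bq^{-\br-\bs}\bz).
\end{aligned}
\end{equation}
For $X^-$ the computation is the same. In both orders, the terms with $X^-$ in the first, second, and third place have signs $1$, $(-1)^{N_1}$, and $(-1)^{N_1+N_2}$. In the trivial representation $X^\pm=0$, $\bC=(1,1)$, and $\bT_\br^\pm=\delta_{\br,0}$, which gives the counit property. Theorem \ref{coproduct thm} is proved.

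\section{Appendix: Proofs of Theorem \ref{tensor thm} and Proposition \ref{sharp prop}}\label{app2 sec}
\subsection{Sums of fused currents}
Let $W$ be an admissible $\A_{M,N}$ module. For $m\ge0$, $l\in\Z$, and independent variables $z,\cz$, put
\begin{align*}
\Theta^\pm_{m,l}(z,\cz)=\sum_{r+\check r=m}q^{rl}\,T_r^\pm(z)\check T^\pm_{\check r}(\cz).
\end{align*}
If one sum in (R3) has $|\br|=m>N$, then the other one is empty. Taking a Fourier coefficient, we get for $m>N$
\begin{align}
[X_i^+(z),X^-_{N/2-i-m,\,-l}]&=(-1)^{N+1}(Cz)^{-l}\,\Theta^-_{m,l}(z,q^iz),\label{Th-}\\
[X^+_{m-j-N/2,\,-l},X_j^-(w)]&=(Cw)^{-l}\,\Theta^+_{m,l}(w,q^{-j}w).\label{Th+}
\end{align}

\begin{lem}\label{Theta lem}
Fix $l$. A given matrix element of $\Theta^\pm_{m,l}(z,\cz)$ is a combination of monomials $z^d\cz^{\check d}$ from a finite set independent of $m$. For large $m$, the coefficients are quasi-polynomial in $m$ with exponents in $\sigma(W)^{\pm1}$.
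\end{lem}
\begin{proof}
The sum $d+\check d$ is fixed by the grading. Since $T_r^\pm$ and $\check T^\pm_{\check r}$ commute, admissibility bounds both $d$ and $\check d$ from below. This gives the first claim. A matrix element of the left hand side of \eqref{Th-} or \eqref{Th+} is a finite sum of products of matrix elements of $X^+$ and $X^-$. So the second claim holds after each substitution $\cz=q^iz$, respectively $\cz=q^{-j}z$. By the Vandermonde determinant, finitely many such substitutions separate the monomials.
\end{proof}

\subsection{Rationality and specialization}
Write $\sigma_k=\sigma(W_k)$. In terms of the untwisted actions on $W_1,W_2$, the currents \eqref{Y} act on $\W$ by
\begin{align*}
Y_i^+(z)&=t^{-N_1/2}\sum_{m\ge0}\sum_{l\in\Z}t^m(C_1z)^{-l}\,\Theta^-_{m,l}(z,q^iz)\otimes X^+_{i+m-N_1/2,\,l}\,,\\
Y_j^-(w)&=t^{-j-N_2/2}\sum_{m\ge0}\sum_{l\in\Z}t^m(C_2w)^{-l}\,X^-_{j-m+N_2/2,\,l}\otimes\Theta^+_{m,l}(w,q^{-j}w).
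\end{align*}
Only one value of $l$ contributes to a matrix element between tensor products of homogeneous vectors. By Lemmas \ref{qp lem} and \ref{Theta lem}, in both sums the coefficient of $t^m$ is, for large $m$, quasi-polynomial in $m$ with exponents in $\sigma_2\sigma_1^{-1}$. This proves part (1) of Theorem \ref{tensor thm}.

Assume that $\sigma_1\cap\sigma_2=\emptyset$. Then all matrix elements of the generators are regular at $t^{1/2}=1$. By \eqref{Delta T}, those of the fused currents are Laurent polynomials in $t^{1/2}$, and they specialize to the fused currents of $W_1\otimes W_2$. The grading of $W_1\otimes W_2$ satisfies the conditions of admissibility. Hence a matrix element of a Fourier coefficient of any relation is a polynomial identity among finitely many of these functions. It remains true at $t^{1/2}=1$.

Now regard the coefficient of $t^m$ in a matrix element of the first sum as a function of $i$. By Lemma \ref{Theta lem}, it is a combination of the sequences $q^{i\check d}\xi_{i+m}$, where $\xi$ is a fixed quasi-polynomial with exponents in $\sigma_2$, and $\check d$ runs over a fixed finite set. All these sequences satisfy one recurrence in $i$, independent of $m$, with roots in $\sigma_2$. The rational sum and its value at $t=1$ satisfy the same recurrence. Similarly, $Y_j^-$ at $t=1$ has exponents in $\sigma_1$. This proves part (2).

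\subsection{Associativity}
The first two terms of \eqref{triple} are summed in the same way for both bracketings. Let $a_{m,m'}$ be the contribution of $|\br|=m$, $|\bs|=m'$ to a matrix element of the third term. Up to a factor independent of $m,m'$, it is a matrix element of
\begin{align*}
\sum_{|\br|=m}q^{rl}\,\bT^-_\br(\bz)\otimes\Theta^-_{m',l}(\bC_1\bq^{-\br}\bz)\otimes X^+_{i+m+m'-(N_1+N_2)/2,\,l}
\end{align*}
for a fixed $l$. A monomial $z^d\cz^{\check d}$ of the middle factor produces $q^{-rd+\check r\check d}=q^{m\check d}q^{-r(d+\check d)}$, and the sum over $\br$ then gives $q^{m\check d}\,\Theta^-_{m,l-d-\check d}(\bz)$. By Lemmas \ref{qp lem} and \ref{Theta lem}, $a_{m,m'}$ is a finite sum of products $y(m)y'(m')$, where $y$ and $y'$ are eventually quasi-polynomial with exponents in $\sigma_3\sigma_1^{-1}$ and $\sigma_3\sigma_2^{-1}$.

Thus $\sum a_{m,m'}t^m(t')^{m'}$ is a finite sum of products of rational functions of $t$ and of $t'$, all regular at $1$. For $(W_1\otimes W_2)\otimes W_3$ we set $t'=t$ and then $t=1$. For $W_1\otimes(W_2\otimes W_3)$ we set $t'=1$ and then $t=1$. The results agree. The case of $X^-$ follows by transposition, and Theorem \ref{tensor thm} is proved.

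\subsection{Proof of Proposition \ref{sharp prop}}\label{sharp sec}
Let $|n\rangle$ be the vacuum vector of the $n$-th summand of $W$. By \eqref{VO}, we may normalize the grading so that $\deg|n\rangle=-(M+1)n(n-1)/2$. The top degree of $W$ is then $0$, and the top component is spanned by $|0\rangle$ and $|1\rangle$. We have $X^-_{j,0}|0\rangle=0$, and the matrix elements $\langle1|X^+_{i,0}|0\rangle$, $\langle0|X^-_{j,0}|1\rangle$ are non-zero multiples of $\mu^i$, $\mu^j$, where $\mu=q^{\check\lambda+\check\beta/2}$.

The matrix elements $\langle0|\bT^-_\br(\bz)|0\rangle$ do not depend on $z,\cz$. By \eqref{Th-}, the series
\begin{align*}
\theta(t)=\sum_{m\geq0}t^m\langle0|\Theta^-_{m,0}|0\rangle
\end{align*}
is rational with a simple pole at $t=\mu$. By \eqref{Delta T}, the corresponding series for the vector $|0\rangle\otimes|0\rangle$ of $W\otimes W$ is $\theta(t)^2$. It has a double pole.

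Suppose that the action on $W\otimes W$ extends. The operators $e_0$ and $X^\pm_{i,0}$ preserve the four-dimensional top component $U$. On $U$, the element $e_0$ acts as $e_0\otimes1+1\otimes e_0$, which is diagonal. Relation \eqref{Re} gives $b\,X^-_{j-1,0}=[X^-_{j,0},e_0]$ on $U$. Hence the matrix elements of $X^-_{j-m,0}$ on $U$ are linear combinations of geometric progressions in $m$. By \eqref{Th-} for $W\otimes W$, all poles of $\theta(t)^2$ in $\C^\times$ are then simple. This is a contradiction.

\end{document}
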